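\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage,parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alphatheorem}{Theorem}
\renewcommand\thealphatheorem{\Alph{alphatheorem}}

\newcommand\vect[1]{\boldsymbol{#1}}
\newcommand\CC{\mathbb{C}}
\newcommand\LL{\mathbb{L}}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\M{\mathrm{M}}
\newcommand\st{\mathrm{st}}
\newcommand\can{\mathrm{can}}
\DeclareMathOperator\dimvect{\mathbf{dim}}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\HH{H}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Sym{Sym}

\title{Series of Fano quiver moduli via the Hermite normal form}
\author{Claude}
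\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Belmans and Reineke obtained five series of Fano varieties by framing
  extended Dynkin quivers. We give a short proof of their two main theorems.
  The flatness of the map to projective space, the rationality and the Hodge
  numbers are all read off from the Hermite normal form of a matrix of
  polynomials. The second Betti number then forces the unstable locus to have
  codimension at least two, and a weight argument deduces rigidity from this.
  Neither \'etale slices nor Donaldson--Thomas theory are needed.
\end{abstract}

\tableofcontents

\section{Introduction}
We study framed moduli spaces for the multiples of the null root of an
extended Dynkin quiver. Belmans and Reineke \cite{BR} showed that, for small
such quivers, these spaces are flat over a projective space, and they found
five infinite series of Fano varieties among them. We prove both results from
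one observation: a stable framed representation is a direct sum of finite
length quotients of free $\CC[z]$-modules, and such a quotient is given by a
unique reduced triangular matrix.

\paragraph{Setup}
We work over $\CC$. Fix an acyclic extended Dynkin quiver $Q$, with Euler form
$\langle-,-\rangle$, null root $\delta$ and defect
$\partial=\langle\delta,-\rangle$. Fix also $k\geq1$ and
$0\neq\vect n\in\mathbb NQ_0$, and put $r=\vect n\cdot\delta$.
The framed quiver $\widehat Q$ has an extra vertex $i_0$, with $n_i$ arrows
$i_0\to i$. We extend every $\theta\in\Hom(\ZZ Q_0,\ZZ)$ to $\widehat Q$ by
requiring that $\theta(k\delta+\vect i_0)=0$.

Let $X=X_k^{\vect n}(Q)$ be the moduli space of semistable representations of
$\widehat Q$ of dimension vector $k\delta+\vect i_0$ for the parameter
$C\partial-\lambda$, where $\lambda$ is positive and
$\lambda(k\delta)<C\gcd(\partial)$. Forgetting the framing gives
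\begin{equation}
  p\colon X\to\M^{\partial\text{-sst}}(Q,k\delta)\cong\PP^k.
\end{equation}

\paragraph{The forgetful morphism}
The first result is \cite[Theorem~A]{BR}. There the Euler form is assumed to
be symmetric on $\ker\partial$, which we only need for the last sentence.
Fibers and nilpotent moduli spaces are regarded as varieties, i.e., with their
reduced structure.

\begin{alphatheorem}
  \label{theorem:A}
  The morphism $p$ is flat of relative dimension $(r-1)k$, with general fiber
  $(\PP^{r-1})^k$. Each fiber is a product, depending only on the Luna
  stratum, of framed nilpotent moduli spaces for oriented cycles.
  If the Euler form is symmetric on $\ker\partial$, then each of these cycles
  is the Jordan quiver or the two-cycle.
\end{alphatheorem}

\paragraph{The five series}
The second result is \cite[Theorem~B]{BR}. One reads off from
Table~\ref{table:five} that its five pairs $(Q,\vect n)$ satisfy
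\begin{equation}
  \label{equation:conditions}
  \vect n\cdot\delta=2,\qquad
  n_i\geq1\text{ whenever }\partial(\vect i)\leq0.
\end{equation}

\begin{alphatheorem}
  \label{theorem:B}
  Let $(Q,\vect n)$ be as in Table~\ref{table:five}, and let $k\geq1$.
  Then $X$ is a smooth Fano variety of dimension $2k$ and Picard rank $|Q_0|$,
  which is rational, of pure Hodge--Tate type and infinitesimally rigid.
  The index is $2$ for $\widetilde{\mathrm A}_1(a)$, and $1$ otherwise.
  For $0\leq i\leq2k$ we have $\mathrm b_{2i}(X)=a_{\min\{i,2k-i\}}$, where
  \begin{equation}
    \sum_{i\geq0}a_ix^i=\frac{(1+x)^{|Q_0|}}{(1-x^2)^3}.
  \end{equation}
\end{alphatheorem}

\begin{table}[ht]
  \centering
  \begin{tabular}{ccccc}
    \toprule
    & arrows & $\delta$ & $(\partial(\vect i))_i$ & $\vect n$ \\
    \midrule
    $\widetilde{\mathrm A}_1(a)$ & $1\rightrightarrows2$
      & $(1,1)$ & $(1,-1)$ & $(0,2)$ \\
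    $\widetilde{\mathrm A}_1(b)$ & $1\rightrightarrows2$
      & $(1,1)$ & $(1,-1)$ & $(1,1)$ \\
    $\widetilde{\mathrm A}_2$ & $1\to2\to3$, $1\to3$
      & $(1,1,1)$ & $(1,0,-1)$ & $(0,1,1)$ \\
    $\widetilde{\mathrm A}_3$ & $1,2\to3$ and $1,2\to4$
      & $(1,1,1,1)$ & $(1,1,-1,-1)$ & $(0,0,1,1)$ \\
    $\widetilde{\mathrm D}_4$ & $1,2,3,4\to5$
      & $(1,1,1,1,2)$ & $(1,1,1,1,-2)$ & $(0,0,0,0,1)$ \\
    \bottomrule
  \end{tabular}
  \caption{The five pairs of \cite{BR}, with their defects.}
  \label{table:five}
\end{table}

\paragraph{Earlier work}
In \cite{BR} the fibers are found using local quivers
\cite[Theorem~4.1]{ER}, which rest on Luna's slice theorem. Their dimension
comes from a formula for nullcones, and the Betti numbers come from the DT/PT
correspondence for intersection cohomology \cite{MR}. After a numerical check
of strong ample stability, the other properties are quoted from four general
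theorems \cite{FRS,Schofield,KW,BBFPR}. We use none of these results. From the
theory of quivers we only take King's construction and the classical
description of regular representations, both stated in
Section~\ref{section:recollections}, and both also used in \cite{BR}.

Our tools have the following origins. Counting submodules by Hermite normal
forms is due to Solomon \cite{Solomon}; see also \cite{HJ}, and compare the
cell decompositions in \cite[\S7]{ER}. For Quot schemes of points on a curve,
which include the case $\widetilde{\mathrm A}_1$, the resulting product
formula is in \cite{Bifet,BFP} and flatness is in \cite{GS}. We compute the
anticanonical bundle as in \cite{FRS}. The weight argument for rigidity is
Teleman's \cite{Teleman}. It was applied to the Harder--Narasimhan
stratification \cite{Reineke} in \cite{BBFPR}, and Belmans--Petrella \cite{BP}
showed that the inequalities needed there follow from the codimension
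condition. We use a coarser stratification, given by a torsion pair from
\cite{BKT}. Its filtrations have two steps, so the only inequality needed is
the codimension condition itself.

\section{Recollections on quiver moduli spaces}
\label{section:recollections}

\subsection{Framed quiver moduli}
For a representation $V$ of $Q$ put $\Phi(V)=\bigoplus_iV_i^{\oplus n_i}$.
Fix vector spaces $V_i$ of dimension $k\delta_i$, and $V_{i_0}=\CC$.
The representations of $\widehat Q$ on these spaces are the pairs $(V,v)$ with
$v\in\Phi(V)$. They form a vector space $R$, acted upon by
$G=\prod_{i\in Q_0}\mathrm{GL}(V_i)$, which is the base change group of
$\widehat Q$ modulo scalars. We write $\theta(U)$ for $\theta(\dimvect U)$.
A representation $M$ with $\theta(M)=0$ is $\theta$-semistable (resp.\ stable)
if $\theta(U)\leq0$ (resp.\ $<0$) for all subrepresentations
$0\neq U\subsetneq M$.

\begin{theorem}[King \cite{King}]
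  \label{theorem:king}
  Suppose that the $\theta$-semistable and $\theta$-stable loci in $R$ are the
  same set $R^\st$. Then $R^\st$ is open, and it is a principal $G$-bundle
  over the moduli space, which is smooth, projective and fine. The line bundle
  $\mathcal L_\theta$ associated to the character
  $\bigotimes_{i\in Q_0}(\det V_i)^{-\theta(\vect i)}$ is ample.
\end{theorem}

Let $\mathrm C_w$ be the oriented cycle with vertex set $\ZZ/w$, so that
$\mathrm C_1$ is the Jordan quiver. For $\ell\geq0$ and
$\vect m\in\mathbb N^{\ZZ/w}$, the \emph{framed nilpotent moduli space}
$\M_{w,\ell,\vect m}$ parametrizes nilpotent representations $W$ of
$\mathrm C_w$ of dimension vector $(\ell,\ldots,\ell)$, with $m_s$ vectors in
each $W_s$ which together generate $W$. Like the fibers of $p$, it is a closed
subvariety of a fine moduli space. So it has a universal family, and every
family over a reduced base defines a morphism to it.

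\subsection{Regular representations}
The $\partial$-semistable representations of $Q$ are the \emph{regular} ones.
They form an exact abelian subcategory $\mathcal R$, closed under extensions,
whose simple objects are the $\partial$-stable representations. For the
following description see \cite{DR}, \cite[\S3.6]{Ringel}, and, for the moduli
spaces, \cite[Corollary~7.3]{DL}.

\begin{theorem}
  \label{theorem:tubes}
  We have $\M^{\partial\text{-sst}}(Q,\delta)\cong\PP^1$, and direct sums
  identify $\M^{\partial\text{-sst}}(Q,k\delta)$ with $\Sym^k\PP^1$.
  There is a decomposition $\mathcal R=\bigoplus_{y\in\PP^1}\mathcal T_y$ into
  tubes. The tube $\mathcal T_y$ is $\CC$-linearly equivalent to the category
  of nilpotent representations of a cycle $\mathrm C_{w_y}$, and the direct sum
  of its simple objects $S_{y,s}$, $s\in\ZZ/w_y$, represents the point $y$.
  Finally, $\sum_y(w_y-1)=|Q_0|-2$.
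\end{theorem}

We put $\vect m_y=(\vect n\cdot\dimvect S_{y,s})_s$. Its entries sum to $r$.

\section{The normal form}
We first make stability explicit, and then recall the Hermite normal form.
Applying it in each tube proves Theorem~\ref{theorem:A}.

\subsection{Stability}
We say that $v\in\Phi(V)$ \emph{generates} a regular representation $V$ if
$v\notin\Phi(U)$ for all regular $U\subsetneq V$. This can be tested in each
tube separately.

\begin{lemma}
  \label{lemma:stability}
  Suppose that for all $0<\vect e\leq k\delta$ we have
  \begin{equation}
    \label{equation:signs}
    \theta(\vect e)>0\text{ if }\partial(\vect e)>0,\qquad
    \theta(\vect e)<0\text{ if }\partial(\vect e)\leq0.
  \end{equation}
  Then $(V,v)\in R$ is $\theta$-semistable if and only if it is
  $\theta$-stable, if and only if $V$ is regular and generated by $v$.
\end{lemma}

\begin{proof}
  A proper nonzero subrepresentation of $(V,v)$ is either a nonzero
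  $U\subseteq V$, or a pair $(U,v)$ with $U\subsetneq V$ and $v\in\Phi(U)$.
  The values of $\theta$ are $\theta(U)$ and $-\theta(V/U)$, so never zero.
  The former are all negative precisely when $V$ is regular. The latter is
  negative precisely when $\partial(U)<0$, which for $V$ regular means that
  $U$ is not regular.
\end{proof}

The parameter $C\partial-\lambda$ satisfies \eqref{equation:signs}, as
$0<\lambda(\vect e)<C\gcd(\partial)$. We write $R^\st$ for its stable locus.
It is nonempty: take $k$ simples from distinct tubes with $w_y=1$, each with a
nonzero framing. So $X$ is smooth, projective and irreducible, of dimension
$\dim R-\dim G=rk$.

\subsection{Quotients of a free module}
Let $F$ be the free $\CC[z]$-module with basis $e_1,\ldots,e_r$.

\begin{lemma}[Hermite normal form]
  \label{lemma:hermite}
  Every submodule $K\subseteq F$ of finite codimension has a unique basis of
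  the form
  \begin{equation}
    g_i=f_ie_i+\sum_{j<i}c_{ij}e_j,\qquad
    f_i\text{ monic of degree }d_i,\quad\deg c_{ij}<d_j,
  \end{equation}
  and all such tuples occur. The \emph{standard monomials} $z^se_j$, $s<d_j$,
  form a basis of $F/K$, on which $z$ has characteristic polynomial
  $f_1\cdots f_r$. For fixed $(d_i)_i$, the quotients $F/K$ form an algebraic
  family over the affine space of coefficients.

  If $F$ is $\ZZ/w$-graded, with $\deg z=1$ and the $e_i$ homogeneous, then
  $K$ is graded if and only if all $g_i$ are homogeneous.
\end{lemma}

\begin{proof}
  Let $F_i$ be the span of $e_1,\ldots,e_i$. The $e_i$-coordinates of the
  elements of $K\cap F_i$ form a nonzero ideal $(f_i)$, and lifts of the $f_i$
  form a triangular basis of $K$. Given any triangular basis with monic
  diagonal, division with remainder writes each element of $F$ uniquely as an
  element of $K$ plus a combination of standard monomials. This remainder
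  depends polynomially on the coefficients. The required $g_i$ is
  $z^{d_i}e_i$ minus its remainder, and by uniqueness it is homogeneous if $K$
  is graded. Finally, the $F_i$ filter $F/K$ with subquotients $\CC[z]/(f_i)$.
\end{proof}

We say that a variety $Y$ is \emph{parametrized} by finitely many varieties
$Y_\nu$ if there is a bijective morphism $\bigsqcup Y_\nu\to Y$. In
characteristic zero this is a piecewise isomorphism, so $[Y]=\sum[Y_\nu]$ in
the Grothendieck ring of varieties. We write $\LL=[\mathbb A^1]$.

\begin{corollary}
  \label{corollary:cells}
  If $\sum_sm_s=r$, then $\M_{w,\ell,\vect m}$ is parametrized by affine
  spaces of dimension at most $(r-1)\ell$. For $(w,\vect m)=(1,(2))$ and
  $(2,(1,1))$ we have
  \begin{equation}
    \label{equation:local}
    \sum_{\ell\geq0}[\M_{w,\ell,\vect m}]x^\ell
    =\frac{(1+\LL x)^{w-1}}{(1-x)(1-\LL x)}.
  \end{equation}
\end{corollary}

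\begin{proof}
  Representations of $\mathrm C_w$ are $\ZZ/w$-graded $\CC[z]$-modules.
  Grade $F$ by placing $m_s$ of the $e_i$ in degree $s$. The points of
  $\M_{w,\ell,\vect m}$ are then the graded $K$ with $f_i=z^{d_i}$, having
  $\ell$ standard monomials in each degree. Fix such a tuple $(d_i)_i$.
  The free coefficients of $g_i$ belong to standard monomials of one fixed
  degree, so there are at most $\ell$ of them, and $g_1$ has none.
  This proves the first claim.

  Let $r=2$. For $w=1$ we have $(d_1,d_2)=(a,b)$ with $a+b=\ell$, and $c_{21}$
  has $a$ coefficients. The sum of the $\LL^ax^{a+b}$ is
  \eqref{equation:local}. For $w=2$ there are two cases:
  \begin{itemize}
    \item $(d_1,d_2)=(2a,2b)$ with $a+b=\ell$, and $c_{21}$ is an odd
      polynomial, with $a$ coefficients;
    \item $(d_1,d_2)=(2a+1,2b+1)$ with $a+b+1=\ell$, and $c_{21}$ is an even
      polynomial, with $a+1$ coefficients.
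  \end{itemize}
  Both have dimension vector $(\ell,\ell)$. So the previous sum gets
  multiplied by $1+\LL x$.
\end{proof}

\subsection{The fibers of the forgetful morphism}

\begin{proposition}
  \label{proposition:fibers}
  The fiber of $p$ over $\sum_yk_yy\in\Sym^k\PP^1$ is isomorphic to
  $\prod_y\M_{w_y,k_y,\vect m_y}$.
\end{proposition}

\begin{proof}
  Let $B$ be the product, over the $y$ with $k_y>0$, of the path algebras of
  $\mathrm C_{w_y}$ modulo the paths of length $w_yk_y$.
  Theorem~\ref{theorem:tubes} gives an exact fully faithful functor from
  finite-dimensional $B$-modules to $\mathcal R$, whose image is closed under
  regular subobjects. The representations over $\sum k_yy$ correspond to the
  modules $W$ with $\dim W_{y,s}=k_y$ for all $y$ and $s$.

  By exactness the functor is $T\otimes_B-$, where $T$ is the image of $B$,
  and each $T_i$ is a projective right $B$-module. Splitting $\Phi(T)$ into
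  indecomposable projectives gives a natural isomorphism
  \begin{equation}
    \Phi(T\otimes_BW)=\Phi(T)\otimes_BW
    \cong\bigoplus_{y,s}W_{y,s}^{\oplus m_{y,s}},
  \end{equation}
  where the multiplicities are found by taking $W$ simple. By
  Lemma~\ref{lemma:stability}, applying $T\otimes_B-$ to the universal family
  thus defines a bijective morphism from the product to the fiber.

  The inverse is given by $\Hom_Q(T,-)$, and it is also a morphism. Indeed,
  for the universal family $\mathcal V$ on the fiber,
  $\mathcal Hom_Q(T,\mathcal V)$ is the kernel of a map of vector bundles
  which has constant rank on a reduced base. So it is a vector bundle with
  fibers $\Hom_Q(T,V)$. The evaluation
  $T\otimes_B\mathcal Hom_Q(T,\mathcal V)\to\mathcal V$ is an isomorphism,
  as it is one at each point, and it transports the framing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:A}]
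  By Proposition~\ref{proposition:fibers} and
  Corollary~\ref{corollary:cells}, all fibers have dimension at most
  $(r-1)k=\dim X-\dim\PP^k$, and hence pure dimension $(r-1)k$. As source and
  target are smooth, $p$ is flat. A general point of $\Sym^k\PP^1$ consists of
  $k$ distinct points with $w_y=1$, and $\M_{1,1,(r)}=\PP^{r-1}$.

  The Luna type lists the dimension vectors and multiplicities of the
  $S_{y,s}$. It determines the factors, because for $w_y>1$ these simples are
  rigid, hence determined by their dimension vectors. Finally, if $w_y\geq3$,
  then two consecutive simples in $\mathcal T_y$ have no morphisms between
  them, and have $\Ext^1\neq0$ in one direction only. The Euler form is then
  not symmetric on $\ker\partial$.
\end{proof}

\section{The Fano series}
From now on $(Q,\vect n)$ is one of the five pairs. By
\eqref{equation:conditions}, for $0\neq\vect e\in\mathbb NQ_0$ we have
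\begin{equation}
  \label{equation:positive}
  \partial(\vect e)\leq0\quad\Longrightarrow\quad\vect n\cdot\vect e>0.
\end{equation}
In particular the entries of $\vect m_y$ are positive, with sum $2$. So
$\vect m_y=(1,1)$ for exactly $t=|Q_0|-2$ points $y$, and $\vect m_y=(2)$ for
all others.

\subsection{Fanoness}
For a $G$-module $E$, let $E_X$ be the associated vector bundle on $X$.
With $\mathfrak g=\operatorname{Lie}G$, the principal bundle $R^\st\to X$
gives the exact sequence
\begin{equation}
  \label{equation:tangent}
  0\to\mathfrak g_X\to R_X\to\mathrm T_X\to0.
\end{equation}

\begin{proposition}
  \label{proposition:fano}
  Put $\theta_\can(\vect e)=2k\partial(\vect e)-\vect n\cdot\vect e$. Then
  $\omega_X^\vee\cong\mathcal L_{\theta_\can}$, and this line bundle is ample.
\end{proposition}

\begin{proof}
  The character $\det\mathfrak g$ is trivial. As
  $\langle-,\delta\rangle=-\partial$, the exponent of $\det V_i$ in $\det R$ is
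  \[
    n_i+k\sum_{j\to i}\delta_j-k\sum_{i\to j}\delta_j
    =n_i-k\langle\delta,\vect i\rangle+k\langle\vect i,\delta\rangle
    =-\theta_\can(\vect i),
  \]
  where the sums run over arrows of $Q$. This gives the isomorphism. By
  Theorem~\ref{theorem:king} and Lemma~\ref{lemma:stability}, it remains to
  check \eqref{equation:signs}. If $\partial(\vect e)\leq0$, then
  $\theta_\can(\vect e)<0$ by \eqref{equation:positive}. If
  $\partial(\vect e)>0$, apply this to $k\delta-\vect e$ to get
  $\vect n\cdot\vect e<2k$, so that $\theta_\can(\vect e)>0$.
\end{proof}

\subsection{Betti numbers}
All but two or three tubes can be treated at once, using the usual
one-parameter families. Let $W$ be a finite-dimensional $\CC[z]$-module.
\begin{itemize}
  \item In type $\widetilde{\mathrm A}$, put $D=\{0,\infty\}$. Let $V(W)$ have
    $W$ at every vertex, with $z$ on one fixed arrow and the identity on the
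    others.
  \item In type $\widetilde{\mathrm D}_4$, put $D=\{0,1,\infty\}$. Let $V(W)$
    consist of the four maps $(1,0)$, $(0,1)$, $(1,1)$, $(1,z)$ from $W$ to
    $W\oplus W$.
\end{itemize}
In both cases $\Phi(V(W))=W^{\oplus2}$.

\begin{lemma}
  \label{lemma:generic}
  For a suitable coordinate on $\PP^1$, the functor $V(-)$ is an equivalence
  from the modules on which $z$ has no eigenvalue in $D$ to
  $\bigoplus_{y\notin D}\mathcal T_y$.
\end{lemma}

\begin{proof}
  The functor is exact and fully faithful. By a change of basis, its essential
  image on these modules consists of the representations in which all arrows
  are bijective, resp.\ all maps $V_i\oplus V_j\to V_5$ with $i<j\leq4$ are
  bijective. So the image is closed under extensions. For $y\notin D$ the
  representation $V(\CC[z]/(z-y))$ has dimension vector $\delta$, and consists
  of nonzero scalars, resp.\ of four distinct lines in a plane. It is
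  therefore stable, and thus the only simple object of its tube. Hence the
  image is the sum of these tubes. The resulting injective morphism
  $\PP^1\setminus D\to\M^{\partial\text{-sst}}(Q,\delta)\cong\PP^1$ extends to
  an isomorphism, which we use as the coordinate.
\end{proof}

\begin{proposition}
  \label{proposition:class}
  The variety $X$ is parametrized by open subsets of affine spaces. With
  $X_0^{\vect n}(Q)$ a point, we have
  \begin{equation}
    \label{equation:class}
    \sum_{k\geq0}[X_k^{\vect n}(Q)]x^k
    =\frac{(1+\LL x)^t}{(1-x)(1-\LL x)^2(1-\LL^2x)}.
  \end{equation}
\end{proposition}

\begin{proof}
  Split a point $(V,v)$ into its parts in the tubes $\mathcal T_y$ with
  $y\in D$, and the remaining part. The former are parametrized by
  Proposition~\ref{proposition:fibers} and Corollary~\ref{corollary:cells}.
  By Lemma~\ref{lemma:generic}, the latter is a quotient of $F=\CC[z]^2$ whose
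  normal form $(f_1,f_2,c_{21})$ lies in
  $U_{d_1}\times U_{d_2}\times\mathbb A^{d_1}$. Here $U_d\subseteq\mathbb A^d$
  is the open set of monic polynomials of degree $d$ without roots in $D$.
  Taking direct sums of these families proves the first claim.

  Put $A(x)=\sum_d[U_d]x^d$. Splitting off the roots in $D\setminus\{\infty\}$
  from an arbitrary monic polynomial shows that
  $A(x)=(1-x)^{|D|-1}/(1-\LL x)$. All $t$ points with $w_y=2$ lie in $D$, so
  by \eqref{equation:local} the generating series is
  \[
    A(\LL x)\,A(x)\,\frac{(1+\LL x)^t}{(1-x)^{|D|}(1-\LL x)^{|D|}},
  \]
  which is \eqref{equation:class}.
\end{proof}

\begin{corollary}
  \label{corollary:betti}
  The variety $X$ is rational, of pure Hodge--Tate type, and has the Betti
  numbers stated in Theorem~\ref{theorem:B}.
\end{corollary}

\begin{proof}
  One of the open subsets of affine spaces maps injectively and dominantly to
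  $X$, hence birationally. The Hodge--Deligne polynomial is a ring
  homomorphism sending $\LL$ to $uv$, and $[X]$ to
  $\sum(-1)^{i+j}\mathrm h^{i,j}(X)u^iv^j$. So $\mathrm h^{i,j}(X)=0$ for
  $i\neq j$, and $\mathrm b_{2i}(X)$ is the coefficient of $\LL^i$ in
  \[
    [X]=\sum_{m+s\leq k}c_m\LL^{m+2s},\qquad\text{where}\quad
    \sum_mc_mx^m=\frac{(1+x)^t}{(1-x)^2}.
  \]
  If $m+2s=i\leq k$, then $m+s\leq k$ is automatic. Thus for $i\leq k$ we get
  the coefficient of $x^i$ in
  $\frac{(1+x)^t}{(1-x)^2(1-x^2)}=\frac{(1+x)^{t+2}}{(1-x^2)^3}$, which is
  $a_i$. Poincar\'e duality gives the others.
\end{proof}

\subsection{The Picard group and the index}

\begin{proposition}
  \label{proposition:picard}
  The map $\theta\mapsto\mathcal L_\theta$ is an isomorphism
  $\Hom(\ZZ Q_0,\ZZ)\cong\Pic X$, and $R\setminus R^\st$ has codimension at
  least two. The index of $X$ is as stated in Theorem~\ref{theorem:B}.
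\end{proposition}

\begin{proof}
  The reduced equation of a $G$-invariant hypersurface in $R$ is a
  semi-invariant, so it defines a section of some $\mathcal L_\theta$.
  Applied to the closure of the preimage of a prime divisor on $X$, this shows
  surjectivity. By Corollary~\ref{corollary:betti} the group
  $\Pic X=\HH^2(X,\ZZ)$ has rank $a_1=|Q_0|$, so the map is also injective.

  If $R\setminus R^\st$ had a component of codimension one, then its equation
  would trivialize some $\mathcal L_\theta$, forcing $\theta=0$. The equation
  would then be a function on the projective variety $X$, hence constant,
  which is absurd.

  The index is now the greatest common divisor of the
  $\theta_\can(\vect i)$. It divides $\theta_\can(\delta)=-2$, and it is even
  precisely when all $n_i$ are even, i.e., for $\widetilde{\mathrm A}_1(a)$.
\end{proof}

\subsection{Rigidity}
Put $\theta=\theta_\can$, and let $M\in R$. Since
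$\theta(U)+\theta(U')=\theta(U+U')+\theta(U\cap U')$, there is a smallest
subrepresentation $M^+\subseteq M$ on which $\theta$ is maximal. The same
identity reads $\theta(U')-\theta(U)=\theta((U+U')/U)-\theta(U/(U\cap U'))$,
and hence
\begin{equation}
  \label{equation:torsion}
  U=M^+\quad\Longleftrightarrow\quad
  \begin{cases}
    \theta>0\text{ on the nonzero quotients of }U,\text{ and}\\
    \theta\leq0\text{ on the subrepresentations of }M/U.
  \end{cases}
\end{equation}
In particular $\Hom(M^+,M/M^+)=0$.

Put $\Sigma_{\vect e}=\{M\in R\mid\dimvect M^+=\vect e\}$. We order the
nonempty $\Sigma_{\vect e}$ by decreasing $\theta(\vect e)$, then by
increasing total dimension of $\vect e$, and then arbitrarily. The last one is
$\Sigma_0=R^\st$. Let $R_{\vect e}'$ be the complement of the strata preceding
$\Sigma_{\vect e}$.

Given $\vect e$, choose splittings $V_a=V_a^+\oplus V_a^-$ for
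$a\in\widehat Q_0$, with $\dimvect V^+=\vect e$. Let
$\gamma\colon\mathbb G_{\mathrm m}\to G$ be induced by the weights $1$ on
$V^+$ and $0$ on $V^-$. Its weights on any $\Hom(V_a,V_b)$ lie in
$\{-1,0,1\}$, and we write $R=R_{-1}\oplus R_0\oplus R_1$ accordingly.
Let $P\subseteq G$ be the stabilizer of $V^+$.

\begin{lemma}
  \label{lemma:strata}
  The set $R'_{\vect e}$ is open, and $\Sigma_{\vect e}$ is a smooth closed
  subvariety of it. We have $\Sigma_{\vect e}\cong G\times^PY$, where
  $Y=Z\times R_1$ for an open subset $Z\subseteq R_0$.
\end{lemma}

\begin{proof}
  Openness follows by induction from closedness. By the choice of the order,
  the only possible subrepresentation of dimension vector $\vect e$ of
  $M\in R'_{\vect e}$ is $M^+$. Now $R_0\oplus R_1$ is the locus where $V^+$
  is a subrepresentation, so its open subset
  $Y=R'_{\vect e}\cap(R_0\oplus R_1)$ is the locus where $M^+=V^+$. By
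  \eqref{equation:torsion} this condition only involves the component in
  $R_0$, whence $Y=Z\times R_1$.

  The smooth variety $G\times^PY$ consists of the pairs of an
  $M\in R'_{\vect e}$ and a subrepresentation of dimension vector $\vect e$.
  Its projection to $R'_{\vect e}$ is proper and injective, with image
  $\Sigma_{\vect e}$. The kernel of its differential is $\Hom(M^+,M/M^+)=0$,
  so it is a closed immersion.
\end{proof}

\begin{proposition}
  \label{proposition:vanishing}
  Let $E=\Hom(V_a,V_b)$ with $a,b\in\widehat Q_0$. Then $\HH^j(X,E_X)=0$ for
  $j>0$.
\end{proposition}

\begin{proof}
  We have $\HH^j(X,E_X)=\HH^j(R^\st,E\otimes\mathcal O)^G$, and $R$ is affine.
  Taking $G$-invariants is exact. Removing the unstable strata one at a time,
  it thus suffices to show that the local cohomology
  $\HH^*_\Sigma(R'_{\vect e},E\otimes\mathcal O)^G$ vanishes for
  $\Sigma=\Sigma_{\vect e}$ with $\vect e\neq0$.

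  Let $\mathcal N$ be the normal bundle of $\Sigma$. It has rank $c\geq2$ by
  Proposition~\ref{proposition:picard}. As $\Sigma$ is smooth, the sheaf
  $\mathcal H^j_\Sigma(\mathcal O)
  =\varinjlim_m\mathcal Ext^j(\mathcal O/\mathcal I_\Sigma^m,\mathcal O)$
  is zero for $j\neq c$, and for $j=c$ it has an exhaustive increasing
  filtration with subquotients $\det\mathcal N\otimes\Sym^m\mathcal N$,
  $m\geq0$. So it suffices to show that
  \begin{equation}
    \label{equation:goal}
    \HH^*(\Sigma,\mathcal F)^G=0\qquad\text{for }
    \mathcal F=E\otimes\det\mathcal N\otimes\Sym^m\mathcal N.
  \end{equation}

  The subvariety $Y\subseteq\Sigma$ has tangent space $R_0\oplus R_1$, so
  $\mathcal N|_Y$ is a quotient of $R_{-1}\otimes\mathcal O_Y$. Hence
  $\mathcal F|_Y$ is generated by sections of $\gamma$-weight at most
  $1-c-m<0$. For $Z'\subseteq Z$ affine open, the functions on $Z'\times R_1$
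  have weights $\leq0$. The \v Cech complex therefore shows that
  $H=\HH^*(Y,\mathcal F|_Y)$ has only negative weights.

  Since $\Sigma=G\times^PY$, there is a spectral sequence from the rational
  group cohomology $\HH^*(P,H)$ to $\HH^*(\Sigma,\mathcal F)^G$. Write
  $P=P_0\ltimes P_1$, where $P_0$ is the reductive centralizer of $\gamma$ and
  $P_1$ is the unipotent radical, on which $\gamma$ has weight $1$. Then
  $\HH^*(P,H)=\HH^*(P_1,H)^{P_0}$ is computed by the invariant cochains
  $(\CC[P_1]^{\otimes j}\otimes H)^{P_0}$. These are zero, because $\gamma$
  lies in $P_0$ and has only negative weights on
  $\CC[P_1]^{\otimes j}\otimes H$. This proves \eqref{equation:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:B}]
  We saw after Lemma~\ref{lemma:stability} that $X$ is smooth and projective
  of dimension $2k$. Propositions~\ref{proposition:fano}
  and~\ref{proposition:picard} and Corollary~\ref{corollary:betti} give all
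  other claims except rigidity. Both $R$ and $\mathfrak g$ are direct sums of
  modules $\Hom(V_a,V_b)$, so \eqref{equation:tangent} and
  Proposition~\ref{proposition:vanishing} give $\HH^1(X,\mathrm T_X)=0$.
\end{proof}

\section{Low-dimensional examples}
For $k=1$, formula \eqref{equation:class} gives $[X]=1+|Q_0|\LL+\LL^2$, and by
\eqref{equation:local} the $t$ special fibers have class $1+2\LL$, as expected
for a conic bundle with $t$ singular fibers. For $k=2$ we get
$\mathrm b_4(X)=\binom{|Q_0|}{2}+3$, which is $4$, $6$, $9$ and $13$ for the
four quivers. These values agree with \cite[\S4.2 and \S6]{BR}.

\end{document}
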